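\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Conv}{\mathrm{Conv}}
\numberwithin{equation}{section}

\begin{document}

\title{Output-sensitive computation of GIT quotients of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable and semistable loci of a linearized action of a semisimple group are determined by two finite lists of maximal states. The algorithms of Gallardo, Martinez-Garcia, Moon and Swinarski can take time exponential in the rank even when both lists are short. In characteristic zero, we compute the lists in time quasi-polynomial in the size of the input and the output, uniformly over all semisimple groups and all representations. For simple groups the time is polynomial, and we determine when the lists are long.
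\end{abstract}

\maketitle

\section{Introduction}

The study of a moduli space built by Geometric Invariant Theory (GIT) usually begins with a finite calculation. Let a semisimple group $G$ of rank $d$ act on a projective variety $X$ with a very ample linearization $\mathcal L$. Let $\Xi$ be the set of weights of $V=\mathrm H^0(X,\mathcal L)$, and put $n=|\Xi|$. By the Hilbert--Mumford criterion \cite{MFK94}, the loci $X^{ss}$ and $X^s$ are determined by the maximal subsets of $\Xi$ lying in an open, respectively closed, half-space. Up to the Weyl group, these subsets form two lists $P^F_{ss}$ and $P^F_s$.

Gallardo, Martinez-Garcia, Moon and Swinarski ask for efficient ways to find these lists \cite[Questions 2.17 and 2.18]{GMMS23}. Their main result \cite[Theorem 1.1]{GMMS23} computes them by examining all subsets of size $d$ or $d-1$ of a set of essential weights. The lists can be very long, so a running time should be compared with the size of the output. By this measure the search can be far too large. For quadrics in $d+1$ variables, the input and the output have size polynomial in $d$, but $d^{\Omega(d)}$ subsets are examined.

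\subsection{Main results}

We work over an algebraically closed field of characteristic zero. The input consists of the root system and of $\Xi$, written in the basis of fundamental weights. All implied constants are absolute; in particular, they do not depend on $G$.

\begin{theorem}\label{thm:main}
Let $G$ be any semisimple group and $V$ any representation. There is a deterministic algorithm that computes $P^F_{ss}$ in time
\[
\exp\big((\log(n+d+p))^{O(1)}\big),\qquad p=|P^F_{ss}|.
\]
Both lists can be computed within the same bound with $p=|P^F_{ss}|+|P^F_s|$.
\end{theorem}

The implementation and all the examples in \cite{GMMS23} concern simple groups. For these we obtain a polynomial bound, for each list separately.

\begin{theorem}\label{thm:simple}
Let $G$ be simple and let $P$ be either $P^F_s$ or $P^F_{ss}$. Then $P$ can be computed in time $(n+d+|P|)^{O(1)}$. More precisely, suppose that $d\ge400$, and let $e_1,e_2,\dots$ be the standard coordinates of the classical group $G$.
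\begin{enumerate}
\item If some weight of $V$ is not a sum of at most two terms $\pm e_i$, then both lists have $n^{\Theta(d)}$ elements.
\item Otherwise both lists can be computed in time $(n+d)^{O(1)}$, with one exception: if $G$ has type $A$ and $\pm(e_1+e_2)\in\Xi$, then $|P^F_{ss}|=2^{\Theta(d)}$.
\end{enumerate}
\end{theorem}

We do not prove a polynomial bound for all semisimple groups, and the exponent that our proof gives in Theorem \ref{thm:main} is large.

\subsection{Weyl group symmetry}

In \cite{GMMS23} the Weyl group confines the search to the fundamental chamber $F$. We show that the search can be confined to faces of $F$ whose dimension is polylogarithmic in the size of the input and the output (Theorem \ref{thm:sparse}). For example, every member of $P^F_s$ is cut out by a combination of $(\log(n+|P^F_s|+|P^F_{ss}|))^{O(1)}$ fundamental coweights. The reason is that a short list forces the factors of large rank to act much as they do on representations of an acyclic quiver. For such an action, most coordinates of a destabilizing one-parameter subgroup can be made equal.

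\subsection{Related work}

The algorithms of \cite{GMMS23} are the basis of the package CompGIT \cite{HMG25}. Popov's algorithm \cite{Pop03} computes the full stratification of the null cone. We know of no earlier output-sensitive bound for the lists of a general representation. If $\Xi=-\Xi$, then $P^F_{ss}$ corresponds to the set of chambers in $F$ of a hyperplane arrangement, and reverse search \cite{AF96} applies.

Our Lemma \ref{lem:sort} settles \cite[Conjecture 7.4]{GMMS23}. Shibata \cite[Section 2]{Shi26} proves this lemma for non-stable states of hypersurfaces, and our proof is the same exchange argument for an arbitrary root system. The count in Section \ref{sec:simple} places many variables independently among many thresholds, as do the classical lower bounds for the number of threshold functions \cite{Mur71}.

\subsection{Organization of the paper}

Section \ref{sec:states} fixes notation. Section \ref{sec:alg} gives the algorithms and reduces Theorem \ref{thm:main} to Theorem \ref{thm:sparse}. We prove Theorem \ref{thm:simple} in Section \ref{sec:simple} and Theorem \ref{thm:sparse} in Section \ref{sec:semisimple}. Section \ref{sec:problems} lists remaining problems.

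\section{States and the fundamental chamber}\label{sec:states}

\subsection{Notation}

We may assume that $G$ is a product of simply connected simple groups, called its \emph{factors}. Fix a maximal torus with cocharacter space $N_\RR$ and Weyl group $W$. The fundamental chamber $F\subset N_\RR$ is generated by the fundamental coweights $\gamma_1,\dots,\gamma_d$. We regard weights as linear forms on $N_\RR$. The \emph{unstable state} and the \emph{non-stable state} of $\lambda\ne0$ are
\[
\Xi_{\lambda>0}=\{\chi\in\Xi \mid \chi(\lambda)>0\},\qquad
\Xi_{\lambda\ge0}=\{\chi\in\Xi \mid \chi(\lambda)\ge0\}.
\]
The lists $P^F_{ss}$ and $P^F_s$ consist of the maximal states of these two kinds that come from points of $F$. A nonzero point of $F$ is \emph{$t$-sparse} if it lies on a face of dimension at most $t$.

We use only two properties of $\Xi$ \cite[Section 14.1]{FH91}. It is $W$-invariant, and it is \emph{saturated}: if $\chi\in\Xi$, then $\Xi$ contains every point of $\Conv(W\chi)$ congruent to $\chi$ modulo the root lattice. In particular, $\chi-\alpha\in\Xi$ for each root $\alpha$ with $\chi(\alpha^\vee)>0$.

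The \emph{support} of a weight is the set of factors on which it is nonzero. We call $\Xi\neq\{0\}$ \emph{connected} if the factors cannot be divided into two nonempty classes with every support contained in one class.

\subsection{Two consequences of symmetry}

The next two lemmas hold with $\ge$ in place of $>$, with the same proofs.

\begin{lemma}\label{lem:sort}
Let $\lambda\in F$ and $\mu\in N_\RR$, and let $\mu^+\in F$ be $W$-conjugate to $\mu$. If $\Xi_{\lambda>0}\subset\Xi_{\mu>0}$, then $\Xi_{\lambda>0}\subset\Xi_{\mu^+>0}$.
\end{lemma}

\begin{proof}
It suffices to show that the inclusion survives when $\mu$ is replaced by its reflection $\sigma\mu$ in a simple root $\alpha$ with $\alpha(\mu)<0$. Let $\chi\in\Xi_{\lambda>0}$. If $\chi(\alpha^\vee)\ge0$, then $\chi(\sigma\mu)\ge\chi(\mu)>0$. Otherwise $(\sigma\chi)(\lambda)\ge\chi(\lambda)>0$, and so $\chi(\sigma\mu)=(\sigma\chi)(\mu)>0$.
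\end{proof}

The states of $\mu$ and $\mu^+$ have the same cardinality. Hence a state that is maximal among those coming from $F$ is maximal among all states. Thus the final pass over Weyl group elements in the algorithms of \cite{GMMS23} removes nothing, which is their Conjecture 7.4.

\begin{lemma}\label{lem:average}
Let $F'$ be a face of $F$, let $\mu\in F$, and let $\bar\mu$ be the orthogonal projection of $\mu$ to the span of $F'$. Then $\bar\mu\in F'$. If $\lambda\in F'$ and $\Xi_{\lambda>0}\subset\Xi_{\mu>0}$, then $\Xi_{\lambda>0}\subset\Xi_{\bar\mu>0}$. If $G$ is simple and $F'$ and $\mu$ are nonzero, then $\bar\mu\ne0$.
\end{lemma}

\begin{proof}
The point $\bar\mu$ is the average of $\mu$ over the pointwise stabilizer of $F'$ in $W$. This group preserves $\Xi_{\lambda>0}$, which gives the inclusion. Moreover, $\mu-\bar\mu$ is a nonnegative combination of the simple coroots orthogonal to $F'$. Each of the other simple roots is therefore at least as large at $\bar\mu$ as at $\mu$, so $\bar\mu\in F'$. In a simple group, any two nonzero points of $F$ have positive inner product.
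\end{proof}

\subsection{Classical factors}

For a classical factor of rank at least five we use the usual coordinates $e_1,\dots,e_m$. Its chamber is given by $e_1\ge\dots\ge e_m$, together with $\sum e_i=0$ in type $A$, $e_m\ge0$ in types $B$ and $C$, and $e_{m-1}\ge|e_m|$ in type $D$. Diagram automorphisms preserve $F$, so we may freely replace $\Xi$ by its image under one of them. They are $e_i\mapsto-e_{m+1-i}$ in type $A$ and $e_m\mapsto-e_m$ in type $D$.

The \emph{degree} of a weight $\sum c_ie_i$ of the factor is $\sum|c_i|$. In type $A$ we choose the $c_i$ to be integers with $|\sum c_i|\le m/2$.

A factor of type $A$ has two \emph{sides}, the sets $\{e_i\}$ and $\{-e_i\}$. Any other classical factor has the single side $\{\pm e_i\}$. For distinct sides $E,E'$, of the same factor or of different factors, we draw an \emph{arrow} $E\to E'$ if $\epsilon-\epsilon'\in\Xi$ for some $\epsilon\in E$ and $\epsilon'\in E'$. By invariance and saturation, this then holds for all linearly independent such pairs. Note that $E\to E'$ if and only if $-E'\to-E$.

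\section{Algorithms}\label{sec:alg}

\subsection{Scanning faces of small dimension}

The following procedure has an unstable and a non-stable version. In the first, call a subset of $\Xi$ \emph{feasible} if it is positive at some point of $F\setminus\{0\}$. In the second, replace positive by nonnegative.

\begin{algorithm}[$\mathrm{Scan}(t)$]\leavevmode
\begin{enumerate}
\item For each face $F'$ of dimension $\min(t,d)$, find all sign vectors that $\Xi$ takes on $F'\setminus\{0\}$, by adding the weights one at a time.
\item For each sign vector, take the corresponding state. Run through $\Xi$ and add a weight to it whenever the result is feasible.
\item Return the distinct sets obtained.
\end{enumerate}
\end{algorithm}

Each test is a linear program on the simplex $\{\sum c_i\gamma_i \mid c_i\ge0,\ \sum c_i=1\}$ and takes polynomial time \cite{Sch86}. The total time is thus polynomial in $n$, $d$ and the number of sign vectors found. A face of dimension $t$ carries at most $(2n+1)^t$ sign vectors, so the time is at most $(n+d)^{O(t)}$.

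\begin{definition}
For $S\in P^F_s$ put $S^\circ=S$. For $S\in P^F_{ss}$, let $S^\circ$ be the set of elements of $S$ that are not roots. A \emph{witness} of $S$ is a point of $F\setminus\{0\}$ at which $S^\circ$ is nonnegative in the first case and positive in the second.
\end{definition}

\begin{lemma}\label{lem:scan}
$\mathrm{Scan}(t)$ returns a subset of $P^F_{ss}$, respectively $P^F_s$. The state of each $t$-sparse point is contained in a returned state. Every $S$ with a $t$-sparse witness is returned.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:sort}, and the second is clear. If $S$ has a $t$-sparse witness, then some returned state $S_1$ contains $S^\circ$. In the unstable case $S_1$ is positive at an interior point of $F$, so by maximality it contains all positive roots in $\Xi$, while $S$ contains no negative root. In both cases $S\subset S_1$, and hence $S=S_1$.
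\end{proof}

\subsection{When to stop}

We say that the states of one kind are \emph{$(t,s)$-covered} if there are fewer than $2^s$ points of $F\setminus\{0\}$ such that the state of each $t$-sparse point is contained in the state of one of them.

\begin{theorem}\label{thm:sparse}
There are absolute constants $C$ and $s_0$ with the following property. Let $\Xi$ be connected, let $s\ge\max(s_0,\log_2n)$ be an integer, and suppose that the unstable states are $(s^C,s)$-covered. Then every member of $P^F_{ss}$ has an $s^C$-sparse witness. If the non-stable states are also $(s^C,s)$-covered, then so does every member of $P^F_s$.
\end{theorem}

\begin{algorithm}\label{alg:main}\leavevmode\\
\textbf{Input:} A connected set of weights $\Xi$.\\
\textbf{Output:} The list $P^F_{ss}$, or both lists.
\begin{enumerate}
\item Set $s:=\max(s_0,\lceil\log_2n\rceil)$.
\item Run the unstable version of $\mathrm{Scan}(s^C)$. If both lists are wanted, run both versions.
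\item If each list obtained has fewer than $2^s$ members, return them. Otherwise set $s:=s+1$ and go to Step 2.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For connected $\Xi$, Algorithm \ref{alg:main} is correct by Lemma \ref{lem:scan} and Theorem \ref{thm:sparse}. It stops at the latest when $2^s>p$, which gives the time bound.

In general, divide the factors that act nontrivially into connected classes, and divide $\Xi$ accordingly. A member of $P^F_{ss}$ is the union of one maximal unstable state from each class. If some factor acts trivially, then $P^F_s=\{\Xi\}$. Otherwise a member of $P^F_s$ consists of a maximal non-stable state of one class together with all the weights of the other classes. So the required lists are assembled from lists for connected classes, each of length at most $p$.
\end{proof}

\subsection{Merging coordinates}

Our main source of sparse witnesses is the following lemma.

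\begin{lemma}\label{lem:merge}
Let $\mathcal H$ be a set of $k$ classical factors of rank at least five, and let $\Psi$ be a set of weights of the product of the other factors. Suppose that every element of $\Xi$ whose support meets $\mathcal H$ has the form $\epsilon-\epsilon'$ or $\epsilon+\psi$, where $\epsilon,\epsilon'$ lie in sides of $\mathcal H$ and $\psi\in\Psi$. Let $\lambda$ be a witness of a maximal state $S$. In the unstable case, suppose that the arrows between sides of $\mathcal H$ form no directed cycle.

Then $S$ has a witness that agrees with $\lambda$ outside $\mathcal H$ and whose coordinates take $O(k(|\Psi|+1))$ values in each factor of $\mathcal H$.
\end{lemma}

\begin{proof}
We first attach a number $\delta(E)$ to each side of $\mathcal H$. In the non-stable case put $\delta=0$. In the unstable case, choose a function $f$ that strictly decreases along arrows, and let $\delta(E)$ be a small positive multiple of $f(E)-f(-E)$. Then $\delta$ also strictly decreases along arrows. For $\epsilon\in E$ put $x(\epsilon)=\epsilon(\lambda)-\delta(E)$. We have $x(-\epsilon)=-x(\epsilon)$, and $x(\epsilon)\ge x(\epsilon')$ whenever $\epsilon-\epsilon'\in S^\circ$.

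In each side, mark the following elements when they exist: one of largest value; one of least value among those with $2\epsilon\in S^\circ$; and, for each $\psi\in\Psi$, one of least value among those with $\epsilon+\psi\in S^\circ$.

Consider the odd nondecreasing functions $\phi$ on the finite set consisting of $0$ and the values $x(\epsilon)$. They are parametrized by their nonnegative increments between consecutive nonnegative values. Require $\phi$ to fix the marked values and to satisfy $\sum_i\phi(x(e_i))=\sum_ix(e_i)$ in each factor of type $A$. These are $O(k(|\Psi|+1))$ linear equations, and the identity satisfies them. A basic feasible solution $\phi$ has no more nonzero increments than there are equations.

Define $\lambda'$ by $\epsilon(\lambda')=\phi(x(\epsilon))+\delta(E)$ on $\mathcal H$, and by $\lambda'=\lambda$ elsewhere. The weak order within each side and the values of the marked elements are preserved. Hence $\lambda'\in F\setminus\{0\}$, and the elements $2\epsilon$ and $\epsilon+\psi$ of $S^\circ$ keep the required sign. An element $\epsilon-\epsilon'\in S^\circ$ with $\epsilon\in E$ and $\epsilon'\in E'$ has value at least $\delta(E)-\delta(E')$. This suffices unless we are in the unstable case and $E=E'$. But then $\epsilon-\epsilon'$ is neither zero nor a root, so it equals $2\epsilon$.
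\end{proof}

\section{Simple groups}\label{sec:simple}

We show that a single weight of degree at least three forces both lists to be long.

\begin{proposition}\label{prop:wild}
Let $G$ be a classical simple group with $m$ coordinates, and suppose that $\Xi$ has a weight of degree at least three. Let $8\le L\le m/50$. For each kind of state, some face of dimension $O(L)$ contains at least $2^L$ points, no two of whose states are contained in the state of one point of $F\setminus\{0\}$. For $L=\lfloor m/50\rfloor$ there are $n^{\Omega(m)}$ such points.
\end{proposition}

\begin{proof}
\emph{Step 1: the available weights.} Let $\chi=\sum c_ie_i\in\Xi$ have the largest degree $q$. In type $A$ put $\nu=\sum c_i$; we may assume $0\le\nu\le m/2$. In the other types put $\nu=0$. We define integers $r$ and $H$ in three cases.

(a) Suppose that $q<10m$ and the $c_i$ are integers. Saturation lets us move a unit from an entry of absolute value at least two to a zero entry. It also lets us cancel a unit from each of two nonzero entries, of opposite signs in type $A$. So $\Xi$ contains a weight with entries in $\{0,\pm1\}$, of sum $\nu$ in type $A$, whose number of nonzero entries lies between $\min(q,m/2-2)$ and $\min(q,m/2)$. Let $r$ be this number, except that in type $A$ we count only the entries $+1$. Put $H=1$.

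(b) Suppose that $q<10m$ and the $c_i$ are half-integers. Then $q\ge m/2$, and $\Xi$ contains the weights of a spin or half-spin representation. Put $r=m$ and $H=1$.

(c) Suppose that $q\ge10m$. Put $r=m$ and $H=\lfloor q/5m\rfloor$. Then $\Conv(W\chi)$ contains every vector with entries in $[-H,H]$. To see this in type $A$, take $\chi$ dominant. The function $j\mapsto\chi(\gamma_j)$, extended by zero at $j=0,m$, is concave and reaches at least $(q-\nu)/2$. Hence
\[
\chi(\gamma_j)\ge\tfrac{q-\nu}{2m}\min(j,m-j)\ge2H\min(j,m-j),
\]
and the right side bounds the value at $\gamma_j$ of any such vector. In the other types, averaging over $W$ gives $(x,\dots,x,0,0)$ with $x\ge q/m$. The convex hull of its orbit contains the cube of radius $q/2m$.

In every case $r\ge\max(\nu,2)$. If $r=2$, then we are in type $A$ and the weight found in (a) has an entry $-1$.

\emph{Step 2: a family of sequences.} In cases (a) and (b), put
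\[
g=\min\{\max(r-3,1),\lfloor L/2\rfloor\},\qquad K=\lfloor L/g\rfloor.
\]
Start a sequence with $1$, followed by $K^j,2K^j,\dots,K\cdot K^j$ for $j=0,\dots,g-1$. In case (c), put $g=L$ and $K=H$, and start with $1,K,\dots,K^g$. In all cases $K\ge2$ and $K^g\ge4$.

Now choose multiples $u_1,\dots,u_L$ of $3$ in $[0,K^g)$, and append the two terms $iK^g$ and $iK^g+u_i$ for $i=1,\dots,L$. This gives a nondecreasing sequence $z(u)=(z_1,\dots,z_l)$ with $l\le3L+1\le m/12$. There are $\lceil K^g/3\rceil^L\ge2^L$ choices of $u$.

Call an integral linear form in $z_1,\dots,z_l$ \emph{short} if it has at most $g+2$ nonzero coefficients, each of absolute value at most $H$. Every term of $z(u)$ after the first is tied to earlier terms by a short relation. Thus the short forms vanishing at $z(u)$ determine it up to a scalar. Let $\Delta_i$ be the difference of the two variables in the $i$th appended pair, so that $\Delta_i(z(u))=u_i$. For $0\le v<K^g$, the expansion of $v$ in base $K$ gives a form $\psi_v$ in the initial terms with $\psi_v(z(u))=v$. The form $\Delta_i-\psi_v$ is short.

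Suppose that $L=\lfloor m/50\rfloor$. Twice any weight is a sum of at most $2q$ terms $\pm e_i$, so $n\le\binom{2m+2q}{2q}$. In cases (a) and (b) we have $g\asymp q$ and $\log K\asymp\log(2+m/q)$. In case (c) we have $g\asymp m$ and $\log K\asymp\log(q/m)$. Therefore $\log n=O(g\log K)$, and there are $n^{\Omega(m)}$ choices of $u$.

\emph{Step 3: the face.} In type $A$, let $F'$ be the face on which $e_{l+1},\dots,e_{m-l-1}$ have a common value $x_0$. For $1\le j\le l$ put
\[
y_j=e_{l+1-j}-x_0,\qquad \bar y_j=e_{m-l+j}-x_0,\qquad y_*=e_{m-l}-x_0,\qquad \tau=\nu x_0.
\]
In the other types, let $F'$ consist of the points $(y_l,y_l,\dots,y_1,y_1,0,\dots,0)$ of $F$, and put $\bar y_j=-y_j$ and $y_*=\tau=0$. In all types write $\pi_j=y_j+\bar y_j$.

Call a linear form on $F'$ \emph{available} if it is the restriction of an element of $\Xi$. Let $\eta$ be a combination of at most $r$ of the forms $y_j,\bar y_j,y_*$, with coefficients in $\{1,\dots,H\}$. Then $\tau+\eta$ is available by Step 1, since the long block of equal coordinates has room for the remaining entries and for adjusting the class modulo the root lattice. If $r=2$, we may also subtract one further form $y_j$ or $\bar y_j$. If $\nu=0$, the negatives of all these forms are available too.

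For a short form $\xi$, obtain $\hat\xi$ by writing $y_j$ for $z_j$ in its positive terms and $\bar y_j$ for $-z_j$ in its negative terms. If $r=2$ and $\xi$ has three terms, change one of them from $y_j$ to $-\bar y_j$, or from $\bar y_j$ to $-y_j$. Then $\tau+\hat\xi$ is available.

Suppose that $\nu>0$. Consider a point of $F'$ at which the available forms
\begin{equation}\label{eq:base}
\tau+\sum_{j\in A}\pi_j,\qquad 0\le|A|\le r/2,
\end{equation}
are nonnegative. Any subset of $\{1,\dots,l\}$ splits into at most $\lceil l/\lfloor r/2\rfloor\rceil\le\max(1,6l/\nu)\le m/2\nu$ sets of size at most $r/2$. So the sum of the $\pi_j$ over any subset is at least $-\frac m{2\nu}\tau$. The equation $\sum e_i=0$ reads $y_*+\sum_j\pi_j=-\frac m\nu\tau$. Passing to complements, we obtain
\begin{equation}\label{eq:slack}
y_*+\sum_{j\in A}\pi_j\le-\frac m{2\nu}\,\tau\le-\tau\qquad\text{for every }A\subset\{1,\dots,l\}.
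\end{equation}

\emph{Step 4: non-stable states.} Let $\lambda_u\in F'$ be the point with $y=z(u)$, $\bar y=-z(u)$ and $y_*=0$. Suppose that its state is contained in that of $\mu\in F\setminus\{0\}$. By Lemma \ref{lem:average}, the same holds for the projection $\bar\mu\ne0$ of $\mu$ to the face $F'\cap\{y_*=0\}$.

At $\bar\mu$ we have $\tau=\pi_j=0$ for all $j$. For $\nu>0$ this follows from \eqref{eq:base} and \eqref{eq:slack}, and for $\nu=0$ it holds because $\pm\pi_j$ are available. If a short form $\xi$ vanishes at $z(u)$, the available forms attached to $\xi$ and $-\xi$ now show that it vanishes at $y(\bar\mu)$. So $\bar\mu$ is a multiple of $\lambda_u$. Since $z_1=1$, the point $\mu$ determines $u$.

\emph{Step 5: unstable states.} We use the same points $\lambda_u$, except that for $\nu>0$ we give $y_*$ a small negative value. This makes the forms \eqref{eq:base} positive. Suppose that $u_i<u_i'$ and that the states of $\lambda_u$ and $\lambda_{u'}$ are both positive at $\mu$. By Lemma \ref{lem:average} we may take $\mu\in F'$. Put $v=u_i+1$ and $\xi=\Delta_i-\psi_v$, so that $\xi(z(u))<0<\xi(z(u'))$.

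If $\nu=0$, then $\hat\xi$ and $-\hat\xi$ are both positive at $\mu$, which is absurd.

If $\nu>0$ and $r\ge4$, then $g+3\le r$. So the forms $\tau+\hat\xi+Hy_*$ and $\tau+\widehat{(-\xi)}+Hy_*$ are available, and they are positive at $\mu$. Their sum is $2\tau+2Hy_*+\sum|\xi_j|\pi_j$. Adding $2H$ instances of \eqref{eq:slack} shows that it is at most $2\tau-2H\tau\le0$.

If $\nu>0$ and $r\le3$, then $\nu\le3$ and $g=1$. Thus $\psi_v=z_j$ and $\psi_{v+1}=z_{j'}$ are single variables. Consider the three forms
\[
\tau+\Delta_i(y)+\bar y_{j'},\qquad \tau-\Delta_i(y)+y_j,\qquad \tau+y_{j'}-y_j+y_*,
\]
where for $r=3$ each term $-y_h$ is replaced by $\bar y_h$. They are available, and each is positive at $\lambda_u$ or at $\lambda_{u'}$, hence at $\mu$. Their sum has the form $3\tau+y_*+\sum_{h\in A}\pi_h$, which is nonpositive by \eqref{eq:slack}. Each case thus leads to a contradiction.
\end{proof}

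\begin{proof}[Proof of Theorem \ref{thm:simple}]
$\mathrm{Scan}(d)$ computes either list in time $(n+d)^{O(d)}$, and the list has at most $(2n+1)^d$ members. This settles $d<400$. Together with Proposition \ref{prop:wild} it also settles case (1), in which $d\le n$.

In case (2), Lemma \ref{lem:merge} applies with $\mathcal H=\{G\}$ and $\Psi=\{0\}$. It shows that $\mathrm{Scan}(t)$ finds the whole list for an absolute constant $t$, unless the list is $P^F_{ss}$ and the arrows form a cycle. A cycle occurs exactly when $G$ has type $A$ and $\pm(e_1+e_2)\in\Xi$.

In that case the forms $e_i+e_{m+1-i}$ with $i\le m/2-1$ take arbitrary signs on $F$, so $|P^F_{ss}|\ge2^{\Omega(d)}$. On the other hand, the signs of all weights are determined by how the two monotone sequences $(e_i)$ and $(-e_i)$ interleave. There are $2^{O(d)}$ ways to do this, allowing ties, so $\mathrm{Scan}(d)$ takes time $2^{O(d)}$.
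\end{proof}

\section{Semisimple groups}\label{sec:semisimple}

This section proves Theorem \ref{thm:sparse}. We assume throughout that $\Xi$ is connected, that $s$ is large, that $n\le2^s$, and that the unstable states are $(s^C,s)$-covered. Every point or face to which we apply a covering hypothesis has sparsity or dimension $s^{O(1)}$, with an exponent independent of $C$. We take $C$ larger than all these exponents. By Lemma \ref{lem:average}, the hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] On a face $F'$ of dimension at most $s^C$ there are fewer than $2^s$ points such that every subset of $\Xi$ that is positive somewhere on $F'$ is positive at one of them.
\end{itemize}
In particular, $F'$ cannot carry $s$ \emph{independent switches}. By this we mean $s$ pairs $\chi_i,\chi_i'\in\Xi$ with $\chi_i+\chi_i'\le0$ on $F'$, such that every choice of one weight from each pair is positive somewhere on $F'$.

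\subsection{The number of factors}

In a factor of type $A_{2j}$, call $\gamma_j$ and $\gamma_{j+1}$ the \emph{middle coweights}. In any other factor, choose one fundamental coweight fixed by the opposition involution $-w_0$, and call it middle. Let $\omega\neq0$ be a weight of a factor, and let $\omega^+$ and $\omega^-$ be the highest and lowest elements of its orbit. Then some middle coweight $\gamma$ is \emph{adapted} to $\omega$, meaning that
\[
0<\omega^+(\gamma)\le-\omega^-(\gamma)\le2\,\omega^+(\gamma).
\]
Indeed, $-\omega^-(\gamma)=\omega^+(-w_0\gamma)$. In type $A_{2j}$, the values of each fundamental weight at the two middle coweights have ratio $(j+1)/j$ or $j/(j+1)$.

\begin{lemma}\label{lem:factors}
The number $k$ of factors is less than $6s^3$.
\end{lemma}

\begin{proof}
Suppose not. A weight with $j$ factors in its support has at least $2^j$ conjugates, so every support has size at most $s$. By connectedness, the supports of size at least two cover all factors. A minimal subcover has at least $6s^2$ members. For each member, fix a weight with that support and a \emph{private} factor, lying in no other member.

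Mark each non-private factor independently with probability $1/s$, and give each marked factor a random middle coweight. Call one of the chosen weights good if its support contains exactly one marked factor and the coweight of that factor is adapted to it. This has probability at least $\frac1{2s}(1-\frac1s)^{s-1}>\frac1{6s}$. So some outcome has $s$ good weights.

Let $\omega_i$ and $\theta_i$ be their components on the private and on the marked factor. Let $F'$ be spanned by the coweights of these marked factors and by a coweight adapted to each $\omega_i$. The orbit of the $i$th weight contains elements that restrict to $\omega_i^++\theta_i^-$ and $\omega_i^-+\theta_i^+$ on $F'$, and their sum is nonpositive there. Give every marked coweight the coefficient $1$. The first element is positive if the $i$th private coefficient is large, and the second is positive if it is zero. These are $s$ independent switches, a contradiction.
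\end{proof}

\subsection{Factors of large rank}

Call a factor \emph{big} if its rank exceeds $s^2$, and \emph{small} otherwise. Apply Proposition \ref{prop:wild} with $L=s$ to the restriction of $V$ to a big factor. In view of $(*)$, the component of any weight on that factor is a sum of at most two terms $\pm e_i$. We call these the \emph{big terms} of the weight.

\begin{lemma}\label{lem:degree}
A weight with at least two big terms is equal to the sum of two big terms.
\end{lemma}

\begin{proof}
Otherwise we can find one or two big factors that together carry exactly two terms of the weight, and a further factor on which the weight has a component $\omega\ne0$. By saturation we may assume that the two terms are linearly independent. Let $\gamma$ be adapted to $\omega$. We work on a face spanned by $\gamma$ and by $O(s)$ coweights of the chosen big factors. On it $\omega^++\omega^-\le0$. At the points we construct, the coefficient of $\gamma$ is chosen so that $\omega^+=1$ and $\omega^-\ge-2$.

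Suppose first that the two terms have opposite signs in one factor of type $A$, or that neither lies in a factor of type $A$. For $i\le s$, put $u_i=e_{2i-1}-e_{2i}$ if there is one factor, and $u_i=e_i-e_i'$ if there are two. The $u_i$ independently take the values $0$ and $3$ on such a face. So the pairs $u_i+\omega^-$, $-u_i+\omega^+$ are independent switches, a contradiction.

In the remaining cases, we may assume that the two terms are $e_i+e_j$ in a factor of type $A$, or $e_i+e_j'$ with the first factor of type $A$. We sample the coordinates as follows. In type $A$, for even $K\le m$, put $m_i=\lceil im/K\rceil$ and $f_i=e_{m_i}$ for $1\le i\le K$. Then $\sum_if_i(\gamma_j)=\lfloor Kj/m\rfloor-Kj/m$, so $\sum f_i\le0$ on $F$. If $x_1\ge\dots\ge x_K$ has sum zero, then
\[
\lambda=\sum_{i<K}(x_i-x_{i+1})\gamma_{m_i}\quad\text{satisfies}\quad |f_i(\lambda)-x_i|\le\frac{x_1-x_K}m.
\]
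In the other types, let $(f_i)=(e_1,\dots,e_{K/2},-e_{K/2},\dots,-e_1)$. These forms sum to zero and attain any decreasing sequence that is symmetric about zero.

For $1\le i\le4s$, put $u_i=f_i+f_{8s+1-i}$ with $K=8s$ if there is one factor. Put $u_i=f_i+f'_{4s+1-i}$ with $K=4s$ if there are two. In both cases $\sum u_i\le0$ on $F$.

Given $J\subset\{1,\dots,4s\}$ of size $s$, put $u_i^J=9/4$ for $i\in J$ and $u_i^J=-3/4$ otherwise. These numbers sum to zero. In each chosen factor, take the decreasing arithmetic progression of length $K$ and step $3$ that is symmetric about zero. In the first factor, add $u_i^J$ to its $i$th term for $i\le4s$. The sequences stay monotone with sum zero. Since $m>s^2$, they give a point with $u_i=u_i^J+O(1/s)$. At this point all the forms $u_i+\omega^+$ are positive, and so are the forms $u_i+\omega^-$ with $i\in J$.

On the whole face we have $\sum u_i+2s(\omega^++\omega^-)\le0$. So at any point where all the $u_i+\omega^+$ are positive, fewer than $2s$ of the $u_i+\omega^-$ are positive. At least $\binom{4s}s/\binom{2s}s\ge2^s$ points are therefore needed to serve all $J$. This contradicts $(*)$.
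\end{proof}

\begin{lemma}\label{lem:acyclic}
The arrows between sides of big factors form no directed cycle. In particular, no arrow joins two big factors that are both of type $B$, $C$ or $D$.
\end{lemma}

\begin{proof}
Let $E_1\to\dots\to E_l\to E_1$ be a cycle of distinct sides, and let $\epsilon_{j,i}$ be the $i$th highest element of $E_j$. For each $i\le s$, give $\epsilon_{1,i},\dots,\epsilon_{l,i}$ values in $[s+1-i,s+2-i)$ that strictly decrease either in the order $1,\dots,l$ or in the order $2,\dots,l,1$.

Each of the $2^s$ choices is realized by an $O(sk)$-sparse point. In type $A$, if only one side of a factor occurs in the cycle, give the opposite side the same values. Then set the remaining coordinates equal to the constant that makes the sum zero; its absolute value is less than one. In the other types set the remaining coordinates equal to zero.

If two choices differ at $i$, the union of their unstable states contains all the cyclic differences $\epsilon_{j,i}-\epsilon_{j+1,i}$. These sum to zero, contradicting the covering hypothesis. For the last claim, an arrow between two such factors comes with its reverse.
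\end{proof}

For a side $E$ of a big factor, let $\Psi_E$ be the set of weights $\psi$ of the product of the small factors such that $E+\psi\subset\Xi$. It is invariant and saturated.

\begin{lemma}\label{lem:thresholds}
There is a number $R$ with $s^6\le R\le s^{O(1)}$ and the following property. Let $G_a$ be a factor of type $A$ and of rank greater than $R$. Let $E$ be either a side of $G_a$, or the side of a factor of type $B$, $C$ or $D$ and of rank greater than $R$ that is joined to $G_a$ by an arrow. Then $|\Psi_E|<s^7$.
\end{lemma}

\begin{proof}
The small factors have total rank $D\le6s^5$. The number $h=2s^2$ bounds their Coxeter numbers and the orders of their centers. Suppose that $|\Psi_E|\ge s^7$.

\emph{Step 1: many parallel pairs.} Collect the orbits in $\Psi_E$ in order of increasing length, stopping as soon as their union $\Psi$ has at least $s^7$ elements. The interior points of a root string from $\psi$ to its reflection are shorter than $\psi$. It follows that $|\psi(\beta^\vee)|\le s^7$ for all $\psi\in\Psi$ and all roots $\beta$, and that $\psi-\beta\in\Psi$ whenever $\psi(\beta^\vee)>0$.

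Some simple root $\alpha$ satisfies $\psi(\alpha^\vee)>0$ for at least $(s^7-1)/2D\ge4s$ elements $\psi\in\Psi$. Among these choose $\psi_1,\dots,\psi_{2s}$ with all $\psi_i(\alpha^\vee)$ of the same parity.

There is a point $y$ in the chamber of the small factors with
\[
\alpha(y)=1,\qquad |\psi_i(y)-\psi_j(y)|\ge1\ \ (i\ne j),\qquad |\psi(y)|\le B\ \ (\psi\in\Psi),
\]
where $B$ is a fixed power of $s$. To find it, choose the values of the other simple roots independently and uniformly in $[0,4hs^2]$. If $\psi_i-\psi_j$ is proportional to $\alpha$, it is a nonzero integral multiple of $\alpha$ by parity. Otherwise its coefficient on some other simple root has absolute value at least $1/h$, so the pair fails with probability at most $1/2s^2$. There are fewer than $2s^2$ pairs. The bound $B$ follows from the bound on $\psi(\beta^\vee)$, because the inverse Cartan matrices have entries $O(h)$. Put $\theta=1/(2sh)$ and $R=\max(s^6,2B/\theta)$.

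\emph{Step 2: a family of measures.} Averaging over the powers of a Coxeter element in each factor shows that $-\psi/(h-1)\in\Conv(W\psi)$ for every $\psi\in\Psi$. So a mass $\theta$ at $\psi$ can be balanced by a mass $(h-1)\theta$ on its orbit. Hence there is a measure $\rho$ on $\Psi$, of mass $1-2s\theta$, such that for every $J\subset\{1,\dots,2s\}$ the probability measure
\[
\rho_J=\rho+\theta\sum_{i\in J}[\psi_i-\alpha]+\theta\sum_{i\notin J}[\psi_i]
\]
has mean $\theta(s-|J|)\alpha$. Here brackets denote point masses; it is enough to balance one set $J$ of size $s$. By Carath\'eodory's theorem we may take $\rho$ to have at most $D+1$ atoms.

Let $\psi^J\colon(0,1]\to\Psi$ be a left-continuous step function with distribution $\rho_J$, arranged so that $x^J(u)=-\psi^J(u)(y)$ is nonincreasing. Adding $i$ to $J$ increases the measure of $\{x^J>v\}$ exactly for $v\in[-\psi_i(y),1-\psi_i(y))$. These intervals are disjoint, so
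\begin{equation}\label{eq:max}
x^{J''}\le\max(x^J,x^{J'})\qquad\text{whenever }J''\subset J\cup J'.
\end{equation}

\emph{Step 3: incompatible states.} Suppose first that $E$ is a side of $G_a$; we may assume $E=\{e_1,\dots,e_m\}$. For $|J|=s-1$, let $\lambda_J$ equal $y$ on the small factors and zero on the other factors except $G_a$. On $G_a$ put
\[
e_j(\lambda_J)=\eta_J+\max\{x^J(u) \mid (j-1)/m<u\le j/m\},
\]
where $\eta_J$ makes the coordinates sum to zero. The maxima have average at most $\int x^J+2B/m=-\theta+2B/m<0$. Thus $\eta_J>0$, and the weight $e_{\lceil um\rceil}+\psi$ is positive at $\lambda_J$ whenever $-\psi(y)\le x^J(u)$. The point $\lambda_J$ is $s^{O(1)}$-sparse.

Given two such sets $J\ne J'$, choose $J''\subset J\cup J'$ of size $s$. By \eqref{eq:max}, each weight $e_{\lceil um\rceil}+\psi^{J''}(u)$ is positive at $\lambda_J$ or at $\lambda_{J'}$. The integral of these weights over $u$ is zero. So no two of the $\binom{2s}{s-1}\ge2^s$ unstable states lie in a common one, a contradiction.

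Now let $E$ be the side of another factor $G_c$. We may assume that the arrow is $\{e_j\}\to E$. Choose $\eta$ with $0<\eta<\eta_J$ for all $J$. The measures $\rho_J$ together have at most $4s+D+1\le R$ atoms. We can therefore give $\lambda_J$ an $s^{O(1)}$-sparse component on $G_c$ such that, for each atom $\psi$, some $\epsilon_\psi\in E$ has the value $\eta-\psi(y)$. In the argument above, replace each form $e_j+\psi$ by the two weights $e_j-\epsilon_\psi$ and $\epsilon_\psi+\psi$. Both are positive at the relevant point, and we reach the same contradiction.
\end{proof}

\subsection{Construction of sparse witnesses}

Call a factor \emph{huge} if it has type $A$ and rank greater than $R$, or another type and rank greater than $R^2$. Call a huge factor of type $B$, $C$ or $D$ \emph{isolated} if no arrow joins it to a huge factor of type $A$. By Lemmas \ref{lem:degree} and \ref{lem:acyclic}, a weight involving an isolated factor is one of the following:
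\begin{equation}\label{eq:isolated}
\text{a root,}\qquad \pm2e_i,\qquad \pm e_i+\psi\ \text{ with $\psi$ supported on factors of rank at most $R$.}
\end{equation}
The \emph{levels} of a point in an isolated factor are the distinct absolute values of its coordinates there.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $S$ be a maximal state of a kind that is $(s^C,s)$-covered. Choose a witness $\lambda$ with the least total number of levels. After applying diagram automorphisms in type $D$, we may assume that its coordinates in isolated factors are nonnegative.

Let $\mathcal H$ be the set of huge factors that are not isolated. By Lemmas \ref{lem:factors}--\ref{lem:thresholds}, the hypotheses of Lemma \ref{lem:merge} hold with $|\Psi|=s^{O(1)}$. Here $\Psi$ is the union of the sets $\Psi_E$ for the sides $E$ of $\mathcal H$, together with the sides of the big factors that are not huge. The factors that are not huge have total rank $s^{O(1)}$. So we may assume that $\lambda$ is $s^{O(1)}$-sparse outside the isolated factors.

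It remains to show that each isolated factor has at most $2s+1$ levels. Suppose that the factor $G_c$ has more.

\emph{Step 1: a linear system.} Introduce one real variable for each level of each isolated factor, and a variable point $z$ in the chamber of the remaining factors. Let $v_1,v_2,\dots$ be the variables of $G_c$, in decreasing order of level. The system $\Sigma$ requires the variables of each factor to be nonnegative and weakly ordered as the levels are. It also requires $S^\circ$ to have the correct sign at the resulting point of $F$. A nonzero solution is a witness, so by minimality none has $v_{2i}=v_{2i+1}$.

By \eqref{eq:isolated}, each condition other than the ordering involves at most one level variable. If it involves one, it depends on $z$ only through the factors of rank at most $R$. Roots of isolated factors matter only in the non-stable case. Beyond the ordering, they can only require a level that is zero in $\lambda$ to remain zero.

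For a set $Q$ of levels, obtain $\Sigma_Q$ by deleting the other level variables and the conditions involving them, keeping the order among those in $Q$. We always include in $Q$ the top and bottom levels of each isolated factor, and the first $2s+1$ levels of $G_c$.

\emph{Step 2: discarding most levels.} We claim that there is a set $Q$ of size $O(skR)$ such that $\Sigma_Q$ has no nonzero solution with $v_{2i}=v_{2i+1}$, for any $i\le s$.

Fix $i$ and identify the variables $v_{2i}$ and $v_{2i+1}$. Let $\zeta$ consist of the top variables of the isolated factors and the coefficients of $z$ on the fundamental coweights of factors of rank at most $R$. This is a nonnegative vector with at most $kR$ entries. Once $\zeta$ is fixed, the rest of $z$ is independent of the level variables, and each level variable is confined to an interval. A finite sequence of intervals admits a monotone selection if and only if any one or two of them do. Therefore $\zeta$ extends to a solution of $\Sigma$ if it extends to a solution of every $\Sigma_Q$ with at most two levels beyond the compulsory ones.

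For each such $Q$, the vectors $\zeta$ that extend form a convex set. These sets have no common point on the hyperplane where the entries sum to one. By Helly's theorem, $O(kR)$ additional levels already exclude every $\zeta\ne0$.

If $\zeta=0$, all level variables vanish. If this violates a condition of $\Sigma$ on some level, we add that level to $Q$. Otherwise every solution of $\Sigma_Q$ with $\zeta=0$ extends to a solution of $\Sigma$, and so is zero. Taking the union over $i$ proves the claim.

\emph{Step 3: varying the multiplicities.} For $J\subset\{1,\dots,s\}$, define $\lambda_J$ to agree with $\lambda$ outside the isolated factors. In each isolated factor, list its levels in $Q$ once each in decreasing order, and then repeat the bottom level until all coordinates are filled. In $G_c$, first insert an extra coordinate between the levels numbered $2i$ and $2i+1$, for each $i\le s$. Give it the higher of the two values if $i\in J$, and the lower otherwise. There is room for this, with the bottom level occurring at least three times, because $|Q|+s+2\le R^2$.

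The $2^s$ points $\lambda_J$ are $s^{O(1)}$-sparse. So the states of two of them, $\lambda_J$ and $\lambda_{J'}$, lie in the state of one point $\mu\in F\setminus\{0\}$. Choose $i$ in exactly one of $J$ and $J'$.

We read off a solution of $\Sigma_Q$ from $\mu$. Let $z$ be its component outside the isolated factors. Set both $v_{2i}$ and $v_{2i+1}$ equal to its $i$th extra coordinate. For every other level in $Q$, use the coordinate of $\mu$ at the position where that level was originally listed. These values are ordered and nonnegative because $\mu\in F$.

A weight $\pm e_j+\psi$ or $\pm2e_j$ of $S^\circ$, moved to the position chosen for its level, keeps its value at $\lambda_J$ or at $\lambda_{J'}$. It therefore has the correct sign at $\mu$. If a root $-e_j-e_{j'}\in S^\circ$ forces a bottom level to vanish, the analogous root at the first two positions of that level does the same for $\mu$. Finally, the solution is nonzero, since it records $z$ and the top coordinate of each isolated factor. It has $v_{2i}=v_{2i+1}$, contradicting Step 2.
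\end{proof}

\section{Potential improvements and new problems}\label{sec:problems}

The natural strengthening of Theorem \ref{thm:main}, which we have proved only for simple groups, is the following.

\begin{question}
Can each of $P^F_s$ and $P^F_{ss}$ be computed, for all semisimple groups, in time polynomial in $n$, $d$ and its own length?
\end{question}

Our method would need lower bounds as sharp as Proposition \ref{prop:wild} for many interacting factors of different ranks. Our bound for $P^F_s$ also involves $|P^F_{ss}|$, because Lemmas \ref{lem:factors}--\ref{lem:thresholds} count unstable states.

Characteristic zero was used only to know that $\Xi$ is saturated. Both theorems therefore hold in any characteristic for modules with the same weights as a module in characteristic zero, such as spaces of forms and their exterior powers. The counting arguments do not cover modules whose weights are not saturated, such as Frobenius twists.

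\end{document}
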